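\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\cyl}{{\widehat Y}}

\title{Short loops and long sweepouts in the free loop space of
$S^2\times S^{n-2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq 6$ and $L,\epsilon>0$. We construct a Riemannian metric
of diameter at most $\epsilon$ on $S^2\times S^{n-2}$ such that every
closed curve of length at most $L$ can be contracted with an increase
in length of at most $\epsilon$, while every essential one parameter
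family of closed curves contains a curve of length at least $L$.
Thus the alternative of Nabutovsky and Rotman, between deep local
minima and short sweepouts, does not extend from based to free loops.
The metrics come from finite three dimensional complexes of the
homotopy type of $S^2$, with one vertex and cells of bounded size.
\end{abstract}

\section{Introduction}

This paper is about the filtration of the free loop space $\Lambda M$
by length. We construct metrics of small diameter for which the
filtration is almost trivial in degree zero, although the first
homology class of $(\Lambda M,M)$ appears arbitrarily late.

For the round sphere the filtration is well understood. B\"okstedt and
Ottosen \cite{BO} split the suspension spectrum of $(\Lambda S^m)_+$
into the constant loops and summands indexed by $q\geq 0$. By Ziller's
Morse theory \cite{Z}, the homology of the $q$th summand appears at
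$2(q+1)$ times the diameter. For a general metric on a simply connected
closed $n$-manifold, it is not known whether there is any closed
geodesic of length at most $c(n)d$, where $d$ is the diameter. This is
the diameter version of a question of Gromov \cite{G}. Croke \cite{C}
answered it for $S^2$, and Rotman \cite{R} for geodesic loops in place
of closed geodesics. The recent proof that there are infinitely many
closed geodesics \cite{CDZ} gives no such estimate. We describe our
contribution under three headings.

First, we show that the natural approach to this question fails.
There are two classical ways to find a closed geodesic. One can
minimize length locally, or one can use Birkhoff's min-max method.
When $\pi_2(M)\neq 0$, the latter gives a closed geodesic of length
\[
\beta(M)=\inf_{\{\gamma_s\}}\ \sup_s\ \len(\gamma_s).
\]
The infimum is over all paths of closed curves which start and end at
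point curves and define an essential map $S^2\to M$. The number
$\beta(M)$ is not bounded in terms of $d$, see \cite{FK} and \cite{S}.
In those examples, however, some short closed curve cannot be
contracted without becoming long, and so minimization gives a short
closed geodesic. One might hope that one of the two methods always
succeeds. For based loops this is so. Nabutovsky and Rotman \cite{NR}
show that if the loops of length at most $3d$ can be contracted through
\emph{based} loops of length at most $S$, then every $k$-sphere in the
based loop space can be deformed into the loops of length at most
$c(k)(S+d)$.

Our main result, Theorem \ref{main2}, says that there is no such
alternative for free loops. For $n\geq 6$ and all $L,\epsilon>0$ there
is a smooth metric on $M=S^2\times S^{n-2}$ with
\[
d\leq \epsilon \quad\text{and}\quad \beta(M)\geq L,
\]
in which every closed curve of length $\ell\leq L$ contracts through
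closed curves of length at most $\ell+\epsilon$.

Secondly, in these metrics some loop of length at most $\epsilon$ cannot
be contracted through based loops of length less than $L$. The passage
from free to based contractions is studied for surfaces in \cite{CR},
and under curvature and volume bounds in \cite{BCRS}. Bridson and Riley
\cite{BR} show that free and based filling length can differ in
finitely presented groups. Our examples show that the passage is
impossible on a fixed simply connected manifold of bounded diameter,
even if all short curves have almost monotone free contractions.

Thirdly, the method of construction appears to be new. The obvious way
to remove a local minimum without shortening the sweepouts is to attach
a long capped cylinder, as in the basic example of \cite{BR}. This
increases the diameter. Shortcuts restore the diameter but create new
local minima, and the process does not end. We go in the opposite
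direction. We start from a complex in which all short loops contract,
and repeatedly push its discs one unit down a mapping cylinder. A
chosen set of contractions is carried along at no cost, and the bound
on the length of an essential family improves by one each time.

\begin{remark}
We do not settle Gromov's question. The theorem controls local minima
up to depth $\epsilon$, and min-max over $\pi_2(M)$. It does not exclude
other short closed geodesics, such as those which cancel in pairs in
homology, or those which come from the factor $S^{n-2}$.
\end{remark}

{\bf Notation:} Complexes are finite CW complexes. A \emph{path} is an
edge path, and a \emph{loop} is a closed path up to cyclic permutation.
Their continuous counterparts are called curves. The number of edges of
$s$ is denoted $|s|$. Homotopies of paths fix the end points, and a path
is \emph{minimal} if no homotopic path is shorter. A \emph{move} replaces
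a subpath $a$ by $b$, where $ab^{-1}$ is either a backtrack $ee^{-1}$ or
the boundary of a 2-cell. The \emph{tracks} of a homotopy are the curves
traced by the individual points. We write $C$ for a universal constant,
which may change from one occurrence to the next.

\section{Taut complexes and stages}

In this section we introduce the structure which is passed from one
step of the construction to the next.

\begin{definition}
A complex is \emph{taut} if each edge is a minimal path, and any two
homotopic paths $a,b$ are related by moves through paths of length at
most $\max(|a|,|b|)+2$.
\end{definition}

Graphs are taut, and so are a triangle and a square. If $T$ is a tree
and $S^1$ has one edge, then $S^1\times T$ is taut, since one can move the
circle edges to the front of a path and then cancel.

Suppose that $Q$ is obtained from a complex $\widehat Q$, possibly
disconnected, by identifying vertices. A path or loop in $Q$ has a
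\emph{jump} wherever two consecutive edges are not consecutive in
$\widehat Q$. The jumps cut it into \emph{syllables}, which are paths
in $\widehat Q$. A loop is \emph{reduced} if it has at least one jump and
all its syllables are minimal in $\widehat Q$.

\begin{lemma}
\label{syllables}
Assume that $\widehat Q$ is taut.
\begin{enumerate}
\item A path in $Q$ is minimal if and only if its syllables are minimal.
The complex $Q$ is taut.
\item Repeatedly replacing non minimal syllables by minimal ones turns
any loop into one which is reduced or has no jump.
\item A reduced loop is not freely homotopic to a loop without jumps.
Freely homotopic reduced loops have the same syllables, up to homotopy
and cyclic permutation.
\end{enumerate}
\end{lemma}

\begin{proof}
The universal cover of $Q$ is a tree of copies of the universal covers
of the components of $\widehat Q$, which meet in cut vertices. A path
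with minimal syllables crosses each copy between its end points exactly
once, and crosses no other copy. A reduced loop lifts in the same way to
the axis of its deck transformation in this tree. This gives the
description of minimal paths and the third statement. The process in the
second statement ends, since it decreases length. To see that $Q$ is
taut, apply this process to two homotopic paths, and then compare them
one syllable at a time.
\end{proof}

Let $Y$ be a taut complex with one vertex $o$. The maps into $Y$ in the
next definition take open cells homeomorphically onto open cells.

\begin{definition}
A \emph{tube} is a map $P=S^1\times T\to Y$, where $T$ is a tree,
together with an integer weight $c(P)$. The edges $S^1\times\{v\}$, and
their images, are called \emph{marked}. A \emph{piece} of $P$ is given by
a connected taut complex $W$ of dimension at most two, and an extension
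of the map to a wedge $W\vee P$. We denote the piece by $Z=W\vee S^1$,
where $S^1$ is the marked edge at the wedge point. We require:
\begin{itemize}
\item[(G)] Minimal paths in $P$, and minimal paths in $W\vee P$ with an
end point in $Z$, map to minimal paths in $Y$.
\end{itemize}
\end{definition}

For a path $s$ in $W\vee P$, let $r(s)$ be the path obtained by deleting
the marked edges of $P$. Let $w(s)$ be $c(P)$ times their signed number.
Both operations respect homotopy. If $\sigma$ is the marked edge of $Z$,
with either orientation, and $u$ is a closed path in $W$ at the wedge
point, we call the change $\sigma u\leftrightarrow u$ of loops in $Y$ a
\emph{special move}.

Fix a positive integer $N$.

\begin{definition}
A \emph{stage of level $m$} consists of a taut complex $Y$ of dimension
at most three with one vertex, finitely many tubes and pieces, and an
integer valued function $\Phi$ on the free homotopy classes of loops in
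$Y$, such that the following hold.
\begin{itemize}
\item[(A)] $\Phi$ vanishes on the trivial class, and
$\Phi(\gamma)=\Phi(r\gamma)+w(\gamma)$ for every loop $\gamma$ in a tube or
a piece.
\item[(B$_m$)] $\Phi(\sigma u)=\Phi(u)+w(\sigma)$ for every oriented marked
edge $\sigma$ and every path $u$ in $Y$ with $|\sigma u|\leq m$.
\item[(C)] Every loop of length $\ell\leq N$ can be taken to the empty
loop by moves and special moves. All loops which occur have length at
most $\ell+8$, and the two loops of each special move have length at most
$\ell+6$.
\end{itemize}
\end{definition}

The \emph{space} $X$ of a stage is obtained from $Y$ by attaching
$D^2\times T$ along each tube. Let $\omega$ be the cellular 2-cochain with
value $c(P)$ on the discs $D^2\times\{v\}$ of the tube $P$, and value zero
on the 2-cells of $Y$. It is a cocycle. Special moves are moves in $X$.
Condition (B$_m$) says that
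\begin{equation}
\label{area}
\Phi(\gamma_1)-\Phi(\gamma_0)=\omega(A)
\end{equation}
whenever $A$ is the 2-chain, with boundary $\gamma_1-\gamma_0$, swept out
by a sequence of moves in $X$ through loops of length at most $m$. We
therefore call $\Phi$ the area function.

\section{The mapping cylinder}

In this section and the next two, we start from a stage of level $m$ and
construct one of level $m+1$.

For each tube $P=S^1\times T$ and each of its pieces $Z$, add a new edge
$e_Z$ to $T$ at the wedge point. This gives a tree $T'$ and a complex
$P'=S^1\times T'$. Attach $W$ at the free end of $e_Z$. Let $B$ be the
disjoint union of the resulting complexes. It contains disjoint copies
of all the tubes $P$ and pieces $Z$, which we call \emph{blocks}. The
operations $r$ and $w$ extend to paths in $B$.

Collapsing the edges $e_Z$ gives a map $B\to Y$. Let $\cyl$ be its mapping
cylinder, with retraction $\pi:\cyl\to Y$. For each vertex $b$ of $B$
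there is a \emph{rung} $t_b$ from $o$ to $b$. We let $t_o$ be the empty
path. The rungs and the edges $e_Z$ are called \emph{vertical}. Over each
$e_Z$ there is a triangle, and over each other edge of $B$ a square. The
length of a path $s$ is $|\pi s|$ plus its number of vertical edges.

A path is \emph{low} if it is homotopic to a path in $B$ with at most one
vertical edge. The \emph{top form} of a path $s$ from $b$ to $b'$ is
\[
\tau(s)=t_b^{-1}\,\pi(s)\,t_{b'} .
\]
We can slide a rung along $s$, passing through the paths $\tau(s_1)s_2$
with $s=s_1s_2$. This turns $s$ into $\tau(s)$ by moves through paths of
length at most $|s|+2$.

\begin{lemma}
\label{bottom}
Let $s$ be a minimal path in $P'$, or a minimal path in $W\vee P'$ with
an end point in $Z$. Then $\pi s$ is minimal in $Y$ and $s$ is minimal in
$\cyl$.
\end{lemma}

\begin{proof}
A minimal path in $P'$ crosses each edge of $T'$ at most once, and all its
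marked edges have the same sign. In the second case, orient $s$ so that it
starts in $Z$. Each syllable in $P'$, except possibly the last syllable
of $s$, is then a power of the marked edge of $Z$. So collapsing the
vertical edges gives a minimal path in $P$ or $W\vee P$, and $\pi s$ is
minimal by (G).

The path $s$ has no vertical edge if its end points lie in one block, one
if they lie in a piece and its tube, and two if they lie in different
pieces. No path in $\cyl$ with these end points has fewer.
\end{proof}

\begin{lemma}
\label{cylinder}
The complex $\cyl$ is taut, and $\pi$ takes minimal paths to minimal
paths. A minimal path which is not low has the same length as its top
form. A minimal low path lies in $B$ and has at most one vertical edge.
Homotopic minimal low paths are homotopic in $B$.
\end{lemma}

\begin{proof}
Each edge is minimal, since it has distinct end points or projects to an
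edge of $Y$. Note also that a path between vertices of $B$ with at most one
vertical edge contains no rung, and so lies in $B$.

Consider a homotopy class which is not low. Every path $s$ in it
satisfies $|\tau(s)|\leq |s|$. We connect two such paths by passing to
their top forms and using that $Y$ is taut. The other statements about this
class follow too.

Now consider a low class. The paths in it with at most one vertical edge
lie in a subcomplex $E$ determined by the end points. It is either a block
or of the form $Z\cup(S^1\times e_Z)\cup P$. By Lemma \ref{syllables} it is
taut, and by (G) its fundamental group injects into that of $Y$. So these
paths are homotopic in $E$. Let $g$ be a minimal one in $E$. By Lemma
\ref{bottom}, both $g$ and $\pi g$ are minimal. Any other path $s$ in the
class has at least two vertical edges, so
\[
|s|\geq|\tau(s)|\geq|\tau(g)|>|g| .
\]
We connect it to $g$ by way of $\tau(s)$ and $\tau(g)$.
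\end{proof}

Take the disjoint union of $\cyl$ and $N+7$ oriented intervals, called
\emph{barriers}, and identify all vertices. This is the new complex $Y'$.
It is taut by Lemma \ref{syllables}, and jumps and syllables in $Y'$ will
refer to this description. We extend $\pi$ to $Y'$ by collapsing the
barriers.

The tubes of $Y'$ are the complexes $P'$, with weights $c(P)$, together
with one circle of weight zero for each rung and each barrier. The blocks
$Z$ are pieces of the tubes $P'$, and we call them \emph{inherited}.
Condition (G) holds by Lemmas \ref{syllables} and \ref{bottom}. More pieces
are added in section \ref{section:contraction}. They do not affect the space
$X'$ or its cocycle $\omega'$.

\begin{lemma}
\label{type}
The map $\pi$ extends to a homotopy equivalence $X'\to X$, and
$\pi^*\omega=\omega'$.
\end{lemma}

\begin{proof}
Attach the complexes $D^2\times T'$ to $\cyl$ to get a space $\widehat X$.
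By the gluing lemma, $\pi$ extends to an equivalence $\widehat X\to X$.
The rungs form a maximal tree $R$ in $\widehat X$, which $\pi$ collapses.
In $X'$, the closed discs on the rungs and barriers form a contractible
subcomplex with quotient $\widehat X/R$. The statement about $\omega$ holds
cell by cell.
\end{proof}

\section{The area function}

A marked edge of one of the tubes $P'$ is called \emph{erased} when it
occurs in a low syllable of a reduced loop.

\begin{definition}
If $\gamma$ is a loop in $Y'$ without jumps, put
$\Phi'(\gamma)=\Phi(\pi\gamma)$. If $\gamma$ is reduced, let $\psi\gamma$ be
obtained from $\pi\gamma$ by leaving out the images of the erased edges,
and put
\[
\Phi'(\gamma)=\Phi(\psi\gamma)+\sum_{\sigma\text{ erased}}w(\sigma).
\]
\end{definition}

A low syllable $s$ contributes $\pi r(s)$ to $\psi\gamma$ and $w(s)$ to the
sum. So by Lemmas \ref{syllables} and \ref{cylinder}, $\Phi'$ is a function
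of the free homotopy class. It agrees with $\Phi$ on loops in $Y$. Loops in
$B$ have no jumps, so (A) holds for the tubes $P'$ and the inherited pieces.
It holds for rungs and barriers since $\Phi'$ vanishes on their powers.

\begin{lemma}
\label{short}
If $|\pi\gamma|\leq m$, then $\Phi'(\gamma)=\Phi(\pi\gamma)$.
\end{lemma}

\begin{proof}
By Lemma \ref{cylinder}, replacing a syllable by a minimal one does not
increase $|\pi\gamma|$. So we may assume that $\gamma$ is reduced. Delete
the images of the erased edges from $\pi\gamma$ one at a time, and apply
(B$_m$).
\end{proof}

The next result is where the level increases.

\begin{proposition}
\label{gain}
The function $\Phi'$ satisfies {\rm (B$_{m+1}$)}.
\end{proposition}

\begin{proof}
If $\sigma$ is a rung or a barrier and $|\sigma u|\leq m+1$, then
$\pi(\sigma u)=\pi u$ has length at most $m$, and Lemma \ref{short} applies.
The other marked edges lie in blocks. So it suffices to prove that
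\begin{equation}
\label{claim}
\Phi'(sv)=\Phi'(r(s)v)+w(s)
\end{equation}
whenever $s$ is a path in a block, $v$ is a path in $Y'$, and
$|s|+|v|\leq m+1$.

We use induction on $|v|$. We may assume that $s$ is minimal in its block,
that $v$ is minimal in $Y'$, and that $s$ contains a marked edge. Then
$|r(s)v|\leq m$.

Suppose that $v=ev_1$, where $se$ is a path in the block. Then
(\ref{claim}) follows from the cases $(se,v_1)$ and $(r(s)e,v_1)$. The same
argument applies to the last edge of $v$. If $|\pi(sv)|\leq m$, then
(\ref{claim}) follows from Lemma \ref{short} and (B$_m$). If $v$ is empty and
$s$ is closed in the block, it follows from (A).

In the remaining case $sv$ has no vertical edges, and there is a jump at
each end of $s$. Thus $sv$ is reduced and $s$ is a low syllable. The loop
$\psi(sv)$ is obtained from $\pi(r(s)v)$ by deleting the images of the erased
edges of $v$. Since $|r(s)v|\leq m$, condition (B$_m$) and Lemma \ref{short}
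give
\[
\Phi'(sv)-w(s)=\Phi(\pi(r(s)v))=\Phi'(r(s)v). \qedhere
\]
\end{proof}

\section{Contracting the short loops}
\label{section:contraction}

We must add enough pieces to get (C) without violating (A). The barriers
serve to prevent cancellation when an edge is deleted. A barrier is
\emph{fresh} for a loop if it does not occur in it. A path is \emph{sealed}
if it is minimal, and begins and ends with positively oriented barriers.

\begin{lemma}
\label{pieces}
Each of the following changes is a special move for some piece in $Y'$
which satisfies {\rm (G)} and {\rm (A)}.
\begin{enumerate}
\item Insertion of a fresh barrier in a reduced loop $\gamma$, either at a
jump, or inside a syllable which is low or equal to its top form.
\item The change $u\leftrightarrow\sigma u$, where $u$ is sealed, and
$\sigma$ is an oriented marked edge whose underlying edge is neither the
first nor the last edge of $u$.
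\item The change $s_1s_2u\leftrightarrow s_1\kappa s_2u$, where $u$ is
sealed, $\kappa$ is a fresh barrier, and $s_1s_2$ is a path in $E$. Here
$E$ is either the 2-skeleton of $Y$, or the abstract square or triangle over
an unmarked edge of $B$. In the first case $u$ may also be empty.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first two cases let $W$ be a subdivided circle which maps to
$\gamma$ or $u$. In the third, let $W$ be $E$ together with an arc which
maps to $u$ and joins the end points of $s_1s_2$. Attach the tube of the
inserted edge at the place of insertion.

Minimal paths in $E$ are minimal in $\cyl$. Indeed, in a square or triangle
they have at most one vertical edge and project to at most one edge of $Y$.
A minimal path in $W\vee P$ is a concatenation of minimal paths in $E$ and in
the tube, and of subpaths of powers of $\gamma$ or $u$. At each junction there
is a barrier on one side, and it does not cancel. So the image is minimal by
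Lemma \ref{syllables}, which proves (G).

For the same reason, an essential loop in $Z$ is freely homotopic in $Z$ to one
which lies in $E$, lies in the tube, or has reduced image. In the last case,
whether an edge of $Z$ is erased does not depend on the loop. In case 1 this
is because a subpath of a minimal low path is low, and a top form contains no
edges of $B$. In cases 2 and 3 the syllables of $u$ are enclosed by barriers,
and $E$ contains no marked edge of $B$. The marked edge of $Z$ is erased if it
lies in $B$, and otherwise it is collapsed by $\pi$ and has weight zero.

So there is one rule, defined edge by edge on $Z$, which computes the loop
$\psi$ and the sum in the definition of $\Phi'$. The rule respects homotopy in
$Z$, and it also gives the right value on loops in $E$ and in the tube. It
sends the marked edge $\sigma$ to the empty path, with contribution $w(\sigma)$
to the sum. This proves (A).
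\end{proof}

\begin{proposition}
\label{step}
After finitely many pieces from Lemma \ref{pieces} have been added, $Y'$ is a
stage of level $m+1$.
\end{proposition}

\begin{proof}
Only (C) remains. We contract each of the finitely many loops $\gamma$ of
length $\ell\leq N$, and add the pieces which are used. The three kinds of
special moves in Lemma \ref{pieces} are referred to as (1), (2) and (3).

{\bf Claim}: $\gamma$ can be taken to a loop in $Y$ of length at most $\ell$,
within the bounds in (C).

If $\gamma$ has no jump, it is trivial in a barrier or can be slid into $Y$.
So by Lemmas \ref{syllables} and \ref{cylinder} we may assume that $\gamma$ is
reduced, and that each syllable is low or in top form. Cut $\gamma$ at a jump,
and insert two fresh barriers $\alpha,\beta$ there by (1). We get a loop of the
form
\[
\alpha\, g\,\beta\, v ,\qquad |g|+|v|\leq\ell ,
\]
where $g$ is a minimal path in $Y$, at first empty, and $v$ is a final segment
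of $\gamma$. We show how to shorten $v=xv_1$ by one edge.

Insert a fresh barrier $\beta'$ after $x$ by (1). The loop is now $xu$, where
$u=\beta'v_1\alpha g\beta$ is sealed. If $x$ lies in $Y$, we leave it. If it is
marked in $Y'$, we delete it by (2). Otherwise $x$ is an unmarked edge of $B$,
from $b$ to $b'$ say. Put $y=\pi x$, which is an edge of $Y$ or empty. A move
replaces $x$ by $t_b^{-1}yt_{b'}$, and we continue with fresh barriers
$\kappa,\kappa'$:
\[
t_b^{-1}yt_{b'}u
\xrightarrow{(3)} t_b^{-1}\kappa yt_{b'}u
\xrightarrow{(2)} \kappa yt_{b'}u
\xrightarrow{(1)} \kappa y\kappa't_{b'}u
\xrightarrow{(2)} \kappa y\kappa'u .
\]
Then we delete $\kappa'$ and $\kappa$ by (1).

In all cases we have reached $\alpha g\beta y\beta'v_1$, where $y$ is an edge of
$Y$ or empty. Delete $\beta$ by (3), with $E$ the 2-skeleton of $Y$, and make
$gy$ minimal by moves in $Y$. The loop again has the required form. When $v$ is
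empty, delete the two remaining barriers by (1) and (3).

The special moves involve loops of length at most $\ell+6$. The other moves
involve loops of length at most $\ell+8$, by tautness. This proves the claim.

Now apply (C) for the old stage. An old special move $\sigma u\leftrightarrow u$
takes place in a piece $Z$. We slide the whole loop along the cylinder into the
block $Z$, make the special move of the inherited piece, and slide back. The
special move occurs at the same lengths as before. The sliding adds at most two
to these lengths, so it stays within $\ell+8$.
\end{proof}

The same procedure starts the induction.

\begin{lemma}
\label{start}
There is a stage of level one with $X\simeq S^2$, such that $\omega$ generates
$H^2(X;\ZZ)$. It has edges $x,y$ with $\Phi(x)=\Phi(y)=0$ and $\Phi(xy)=-1$.
\end{lemma}

\begin{proof}
Take a triangle with boundary $xyz$ and $N+7$ barriers, and identify all
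vertices. Make each edge a tube. Give $z$ weight one and the others weight zero.
Then $X$ is simply connected, and $H_2(X;\ZZ)$ is generated by the triangle minus
the discs on $x,y,z$. The value of $\omega$ on this class is $-1$.

A loop without jumps is null homotopic, and the syllables of a reduced loop are
single edges. Let $\Phi$ of a reduced loop be the signed number of its edges $z$.
This gives the stated values, and (B$_1$) holds.

The pieces (1) and (2) satisfy (G) and (A), by the proof of Lemma \ref{pieces}.
Since all edges are marked, the procedure in the proof of Proposition \ref{step}
deletes the edges of a reduced loop one at a time, with $g$ always empty. The
barrier $\beta$ is then deleted by (1) in place of (3). The very last barrier is
deleted by the piece where $W$ is a point.
\end{proof}

\section{The results}

\begin{theorem}
\label{main1}
For every $N\geq 2$ there is a complex $X\simeq S^2$ of dimension at most three
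with one vertex, and a cocycle $\omega$ generating $H^2(X;\ZZ)$, such that the
following hold.
\begin{enumerate}
\item Every loop of length $\ell\leq N$ contracts by moves through loops of length
at most $\ell+8$.
\item Every sequence of moves from the empty loop to itself, through loops of
length at most $N$, sweeps out a cycle on which $\omega$ vanishes.
\item There is an edge $x$ which cannot be contracted, with fixed base point, by
moves through paths of length less than $N$.
\end{enumerate}
Each 2-cell has one, three or four sides, and each 3-cell is the product of such a
cell with an interval.
\end{theorem}

\begin{proof}
By Lemma \ref{start} and Proposition \ref{step} there is a stage of level $N$.
Let $X$ be its space. Lemma \ref{type} gives the homotopy type, and the
description of the cells follows by induction. The first statement is (C), and
the second follows from (\ref{area}).

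Suppose that $x$ had a contraction as in the third statement. Appending $y$
gives a sequence from $xy$ to $y$ which sweeps out the same chain. By
(\ref{area}) we get $\Phi(xy)-\Phi(y)=\Phi(x)$. Since each area function extends
the previous one, this contradicts Lemma \ref{start}.
\end{proof}

We now pass to metrics. Triangulate $X$ by three barycentric subdivisions. Each
closed cell then contains at most $C$ simplices, and the original 1-skeleton
$\Gamma$ is a full subcomplex. Let $\lambda_v$ be the barycentric coordinates, and
put
\[
h_\Delta=\sum_v d\lambda_v^2 ,\qquad \phi=\sum_{v\in\Gamma}\lambda_v .
\]
Let $\rho:\{\phi>0\}\to\Gamma$ be the radial retraction, and let $h_\Gamma$ be the
uniform metric in which each original edge has length one. Define
\[
h=\chi_1(\phi)\,\rho^*h_\Gamma
+K^2\Big(\sum_{v\notin\Gamma}d\lambda_v^2+\chi_2(\phi)\,h_\Delta\Big).
\]
Here $\chi_1,\chi_2$ are smooth functions with values in $[0,1]$. We take
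$\chi_1=0$ on $[0,\frac14]$ and $\chi_1=1$ on $[\frac12,1]$, while $\chi_2=1$ on
$[0,\frac34]$ and $\chi_2(1)=0$. The universal constant $K$ is chosen in the next
proof. The metric $h$ restricts to $h_\Gamma$ on $\Gamma$, and it is bi-Lipschitz to
$h_\Delta$ with a universal constant. Every closed cell contains $o$, so the diameter
is at most $C$.

\begin{lemma}
\label{curves}
For the metric $h$ the following hold.
\begin{enumerate}
\item A rectifiable closed curve $\gamma$ is homotopic, with tracks of length at most
$C$, to a parametrized loop $\bar\gamma$ in $\Gamma$ such that
\[
\len(\bar\gamma|_{[0,s]})\leq\len(\gamma|_{[0,s]})+C
\quad\text{for all } s .
\]
\item A free or based homotopy between two loops, through curves of length at most
$\lambda$, can be replaced by a free or based sequence of moves through loops of length
at most $C(\lambda+1)$, with the same value of $\omega$.
\end{enumerate}
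\end{lemma}

\begin{proof}
Choose, cell by cell, a cellular approximation from the triangulation to the original
cell structure. Since the cells have bounded size, we can arrange that each simplicial
edge goes to a path of length at most $C$, that each triangle goes to at most $C$ moves,
and that the homotopy to the identity is $C$-Lipschitz for $h_\Delta$.

For the second statement, cut the homotopy into strips between uniformly close curves.
Each strip is a row of at most $C(\lambda+1)$ small quadrilaterals. Simplicial
approximation gives a sequence of simplicial loops with at most $C(\lambda+1)$ edges,
where consecutive loops differ by a triangle or a backtrack. Then apply the cellular
approximation. The class in $H_2(X,\Gamma;\ZZ)$ does not change.

For the first statement, divide $\gamma$ into arcs of $h_\Delta$-length $1/16$, the last
one possibly shorter. Each arc lies in $\{\phi\geq\frac12\}$ or in
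$\{\phi\leq\frac34\}$. Join each division point $q$ to $\rho(q)$ if
$\phi(q)\geq\frac12$, and otherwise to $o$, by a curve of $h_\Delta$-length at most $C$.

Replace an arc of the first kind by its image under $\rho$, which is no longer. Any other
arc forms, with its two joining curves, a curve of bounded $h_\Delta$-length with end
points in $\Gamma$. The approximations above deform it with bounded tracks into $\Gamma$,
to a curve of length at most $C_1$, where $C_1$ does not depend on $K$. Take $K=16C_1$.
Then the arc has $h$-length at least $C_1$, unless it is the last one. Finally, contract
the excursions into edges of $\Gamma$ which return without crossing the edge, and make the
crossings monotone.
\end{proof}

\begin{theorem}
\label{main2}
Let $n\geq 6$ and $L,\epsilon>0$. There is a smooth Riemannian metric on
$M=S^2\times S^{n-2}$ of diameter at most $\epsilon$ with the following properties.
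\begin{enumerate}
\item Every closed curve of length $\ell\leq L$ contracts to a point through closed curves
of length at most $\ell+\epsilon$.
\item $\beta(M)\geq L$.
\item There is a based closed curve of length at most $\epsilon$ which cannot be contracted
through based closed curves of length less than $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X$ from Theorem \ref{main1} with $N$ large. Apply Proposition \ref{lift} to $(X,h)$
and the edges of $\Gamma$, with $\delta=1/(N+8)$. We get a metric on $M$ of diameter at most
$C$, and a map $p:M\to X$ which does not increase lengths. A loop $a$ in $\Gamma$ with
$|a|\leq N+8$ has a lift $\tilde a$, formed edge by edge, of length at most $|a|+1$.

Suppose that closed curves $\gamma_0,\gamma_1$ in $M$ are homotopic with tracks $\theta_s$ of
length at most $C$, and that
\[
\len(\gamma_1|_{[0,s]})\leq\len(\gamma_0|_{[0,s]})+C \quad\text{for all } s .
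\]
Then the closed curves
\[
\gamma_1|_{[0,s]}\cdot\theta_s^{-1}\cdot\gamma_0|_{[s,1]}\cdot\theta_1
\]
give a homotopy from $\gamma_0$ to $\gamma_1$ through lengths at most $\len(\gamma_0)+C$.

Let $\gamma$ have length $\ell\leq N-C$. Lemma \ref{curves}, applied to $p\gamma$, gives a loop
$a$ with $|a|\leq\ell+C$. By Proposition \ref{lift}, the preceding observation applies to
$\gamma$ and $\tilde a$. It also applies to the lifts of two loops which differ by a move. So by
Theorem \ref{main1}, $\gamma$ contracts through lengths at most $\ell+C$.

An essential family of closed curves in $M$ projects to one in $X$, since $p$ is an isomorphism
on $\pi_2$. We may let the projected family start and end at $o$. As $X\simeq S^2$, the value of
$\omega$ on it is not zero. By Lemma \ref{curves} and Theorem \ref{main1}, it contains a curve of
length at least $N/C-1$. In the same way, every based contraction of $\tilde x$ contains a curve of
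length at least $N/C-C$.

None of the constants depends on $N$. Multiply all lengths by $\epsilon/C$, and take $N$ large
enough.
\end{proof}

\section{Appendix: Lifting homotopies to a manifold}

We collapse the boundary of a regular neighborhood onto the complex. Such collapses are well
known, see \cite{FO}. We give a proof because we need to control the lengths of the tracks, and
not only their diameters.

\begin{proposition}
\label{lift}
Let $X\simeq S^2$ be a simplicial complex of dimension at most three, with a metric $h$ which is
smooth on each simplex and $C_0$-bi-Lipschitz to $h_\Delta$. Let $n\geq 6$ and $\delta>0$, and fix
finitely many closed simplicial paths at a vertex $o$. Then there are a smooth metric on
$M=S^2\times S^{n-2}$, a map $p:M\to X$ and a point $\tilde o$ over $o$ such that the following hold.
\begin{enumerate}
\item The map $p$ does not increase lengths, and it is an isomorphism on $\pi_2$.
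\item For each of the given paths $e$ there is a closed curve $\tilde e$ at $\tilde o$ of length at
most $\len(e)+\delta$. Its image is homotopic to a parametrization of $e$, with fixed base point and
tracks of length at most $\delta$.
\item If the images of two points, or of two closed curves, are homotopic with tracks of length at
most $C_0$, then the points or curves are themselves homotopic with tracks of length at most $C_2$.
The constant $C_2$ depends only on $C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the piecewise linear topology which we use, see \cite{RS}. Embed a subdivision of $X$ as a full
subcomplex of a triangulation of $\RR^{n+1}$. For a simplex $\sigma$ of this subdivision, let
$F(\sigma)$ be the complex of simplices in its link which are disjoint from $X$. This is a deformation
retract of the complement of $X$ in the link. The link is a sphere of dimension at least three, which
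meets $X$ in codimension at least $n-2$. Hence $F(\sigma)$ is nonempty, connected and simply connected.

The points $\frac12(x+y)$ with $x\in\sigma$ and $y\in F(\sigma)$ form the boundary
\[
M=\bigcup_\sigma\ \sigma\times F(\sigma)
\]
of a regular neighborhood of $X$. Let $p$ be the projection to the first factor. By general position
it is an isomorphism on $\pi_1$ and $\pi_2$. A generator of $\pi_2$ is represented by an unknotted
2-sphere in the interior of the neighborhood. The $h$-cobordism theorem then shows that $M$ is PL
homeomorphic to $S^2\times S^{n-2}$. We identify the two by a smooth triangulation.

Call the length of $p\theta$ the \emph{$p$-length} of a curve $\theta$ in $M$. Since the fibers are
connected, every PL curve in $X$ lifts, up to pauses, with prescribed end points. Moreover, any two
such lifts are homotopic through curves of the same $p$-length. To see this, deform both into horizontal
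segments over the same subdivision, separated by curves in fibers. Slide each horizontal segment of the
first lift to that of the second, using that $F(\sigma)$ is connected. The lifts then differ by closed
curves in fibers, which are contractible there. Each simplex has a horizontal lift, so a sequence of
homotopies across triangles in $X$ can also be lifted, with the same lengths.

In the rest of the proof, bounded means bounded in terms of $C_0$. Consider the triples $(a,b,e)$ where
$a,b$ are vertices of $M$, and $e$ is a curve from $p(a)$ to $p(b)$ which consists of a bounded number of
edges of the given triangulation of $X$ and a straight segment at each end. There are finitely many
triples. For each of them choose a lift of $e$ from $a$ to $b$.

Two triples are adjacent if they differ by moving $a$ or $b$ within a cell, or by moving $e$ within a
simplex of $X$. For each adjacent pair choose a homotopy between the lifts through curves of bounded
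$p$-length. This is possible by what we have just proved. Given a homotopy as in the third statement,
simplicial approximation of its tracks yields a cyclic sequence of adjacent triples. So the two curves in
$M$ are joined by a homotopy whose tracks are curves from the chosen homotopies, extended at both ends
within cells. These tracks belong to a fixed set $\mathcal C$ of PL curves. It is compact in the uniform
topology, and its members have bounded $p$-length.

Now choose a smooth metric $g_0\geq p^*h$ on $M$. Choose a finite set of curves of bounded $p$-length such
that each member of $\mathcal C$ is uniformly close to one of them, at a distance much smaller than one and
than the convexity radius of $g_0$. Add lifts $\tilde e$ of the given paths. After a small perturbation, which
changes the $p$-lengths arbitrarily little, all these curves meet the $(n-1)$-skeleton of $M$ in finite sets.
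Put
\[
g=(1-f)(p^*h+\eta g_0)+fg_0 ,
\]
where $0<\eta\leq 1$, and $f:M\to[0,1]$ is smooth and equal to one near the $(n-1)$-skeleton. Then $g$ is a
smooth metric and $p^*h\leq g\leq 2g_0$, which gives the first statement. If $\eta$ and the support of $f$ are
small enough, the $g$-lengths of the finitely many chosen curves are as close as we like to their $p$-lengths.
This gives the second statement.

Finally, take a homotopy with tracks in $\mathcal C$. On each of finitely many small parameter intervals,
replace the tracks by a nearby chosen curve, joined to the end points by short $g_0$-geodesics. To pass from one
chosen curve to the next, follow the new curve up to time $s$, cross by a short $g_0$-geodesic, and follow the
old curve from there, letting $s$ run from $0$ to $1$. All these curves have bounded $g$-length. They give a
homotopy between reparametrizations of the two curves which pause at the division points. Since the parameter
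intervals can be taken arbitrarily small, short geodesics join these to the original parametrizations. This
proves the third statement.
\end{proof}

\end{document}
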